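# When Can Two Infection Graphs Be Distinguished from a Single Snapshot?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of deciding which of two graphs carried an epidemic, given only the vertices infected at one time. Vertices are infected by their neighbors or from outside the network, and a constant fraction of the statuses may be censored. Assuming that the total infection rate of each vertex is bounded, we determine the order of the Hellinger distance between the two snapshot distributions for every pair of graphs, at any density and any prevalence. The answer is the sum of two explicit terms: a multiple of the number of differing edges, and the squared distance between two mean-field predictions. The impossibility bound holds at every observation time. A polynomial-time test attains it, except near a set of times whose size is bounded independently of the graphs. No symmetry or random labeling is assumed. For unknown rates, we give a permutation test that is valid for every null graph and optimal for bounded degrees, and a second test that is optimal up to a logarithm for regular graphs of large degree and small codegree.

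## 1 Introduction

The same population is usually connected by several networks, and a disease or a behavior may travel along any of them. Choosing an intervention requires knowing which one. When many outbreaks are recorded, the network can be estimated from infection times [16], from noisy times [9], or in some cases from the infected sets alone [1]. Often, however, there is one outbreak and one survey of who is infected. The basic question is then whether this snapshot can tell two candidate networks apart.

Milling et al. [15] formulated this question. They gave sufficient conditions for consistent testing when the two graphs are labeled independently at random. Meirom et al. [14] gave local tests of an epidemic against random illness. Khim and Loh [12] treated fixed graphs and added infections from outside the network. Their permutation test is valid when $\mathrm{Aut}(G_1)\mathrm{Aut}(G_0)=S_n$, and they bounded its risk when one graph is a star and the other is vertex-transitive. For general graphs, they controlled the Type I error by simulation, without a guarantee of power, and asked for more efficient tests. These results do not say, for a general pair of graphs, when testing is possible.

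More is known for Ising models. Bresler and Nagaraj [6] found the single-sample threshold for testing a regular graph against the complete graph, and Dagan et al. [7] estimated interaction matrices in Frobenius norm from one sample. Those arguments use the explicit Gibbs density. The likelihood of an epidemic snapshot is instead an integral over all hidden infection times.

We answer the question for all pairs of graphs in the regime where the total infection rate of each vertex is bounded. Our contributions are as follows:

(i) We give an explicit quantity $D$ such that, at all but a small set of observation times, the graphs can be distinguished if and only if $D$ is large. To our knowledge, this is the first necessary and sufficient condition for general graphs.

(ii) We show that one linear statistic and one centered edges-within statistic attain this limit.

(iii) We show that infection times improve on a snapshot by only a constant factor in several natural cases, although they can be decisive in general.

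(iv) We give tests that do not use the rates, including a permutation test with no automorphism condition.

Two arguments drive the main theorem. For impossibility, we give each vertex its own clock. This changes the infection times but not the snapshot, and it works even when the two full histories are nearly singular. For achievability, we continue the covariances to complex times. A signal that is visible at small times can then vanish only a bounded number of times.

Section 2 describes the model, and Section 3 states the main theorem. Section 4 contains examples, Section 5 treats unknown rates, and Section 6 discusses limitations. All proofs are in the Appendices.

## 2 Problem setup

### 2.1 Infection notation

Let $G_0=(V,E_0)$ and $G_1=(V,E_1)$ be distinct simple graphs on $n$ vertices, with adjacency matrices $A^0,A^1$ and degrees $d_0(v),d_1(v)$. Let $\bar G$ be their union and $\bar A$ its adjacency matrix. We write:

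- $M=|E_0\triangle E_1|$ for the number of differing edges;
- $\Delta$ for the maximum degree of $\bar G$;
- $\chi$ for the largest number of common neighbors of two distinct vertices of $\bar G$.

Let $X_v(t)$ be the indicator that $v$ is infected at time $t$. The norm $\|\cdot\|$ is Euclidean.

### 2.2 Infection model

We use the stochastic spreading dynamics of [12]. All vertices start healthy, and infected vertices stay infected. On $G_i$, a healthy vertex $v$ becomes infected at rate
$$h^i_v=\lambda+\beta\sum_u A^i_{uv}X_u ,\qquad \lambda,\beta>0 .$$
We observe the process at a time $t\in(0,1]$. Unless stated otherwise, we assume that for a constant $L\ge1$,
$$\lambda\le L,\qquad \beta\Delta\le L. \tag{1}$$
Since $L$ is arbitrary, this allows any fixed number of generations of contagion. The degrees may be as large as $n-1$ and may be irregular. The prevalence, which has order $\lambda t$, may tend to zero.

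### 2.3 Censoring and hypothesis tests

Each status is revealed independently with a fixed probability $q\in(0,1]$. Let $O_v$ be the indicator that $v$ is revealed, and let $P_i$ be the law of the censored snapshot on $G_i$. We test $P_0$ against $P_1$. The risk of a test is the sum of its Type I and Type II errors. The squared Hellinger distance is
$$H^2(t)=1-\sum_y\sqrt{P_0(y)P_1(y)} .$$
We fix the time and censor independently, whereas [12] fixes the numbers of infected and censored vertices.

### 2.4 Separation

Let $x^i(t)\in[0,1]^V$ solve the mean-field equations [18]
$$\dot x^i_v=(1-x^i_v)\Big(\lambda+\beta\sum_uA^i_{uv}x^i_u\Big),\qquad x^i(0)=0 .$$

**Definition 1.** The *separation* $D(t)$ is given by $D^2=D_e^2+D_m^2$, where
$$D_e(t)^2=\frac{M\lambda\beta^2t^2}{\lambda+\beta},\qquad D_m(t)^2=\frac{\|x^1(t)-x^0(t)\|^2}{\lambda t}.$$

When $\beta\le\lambda$, the edge term $D_e^2$ has the order of the squared Frobenius norm of $\beta t(A^1-A^0)$. When $\beta\ge\lambda$, it has the order of the expected number of transmissions along differing edges.

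### 2.5 Test statistics

Let $\mu^i=\mathbb E_iX(t)$, $\xi=\mu^1-\mu^0$, $\bar\mu=(\mu^0+\mu^1)/2$ and $\sigma=A^1-A^0$. Define
$$T_1=\sum_v\xi_vO_v(X_v-\bar\mu_v),\qquad T_2=\sum_{u<v}\sigma_{uv}O_uO_v(X_u-\bar\mu_u)(X_v-\bar\mu_v).$$
The statistic $T_2$ is a centered difference of edges-within statistics. The uncentered difference appears in [12] as a first-order approximation to the log-likelihood ratio.

## 3 Main theoretical results

> **Algorithm 1 (Moment test).**
> *Input:* $G_0,G_1,\lambda,\beta,t,q$, and the snapshot.
> 1. If $\|\xi\|^2>\lambda tD_e(t)^2$, set $T=T_1$. Otherwise set $T=T_2$.
> 2. Return the hypothesis $i$ for which $\mathbb E_iT$ is closer to the observed value of $T$.

**Theorem 1.** *There are constants $N=N(L)$ and $C=C(L,q)$ such that the following statements hold for all graphs and rates satisfying (1).*

*(a) For every $t\in(0,1]$,*
$$1-H^2(t)\ge e^{-CD(t)^2}.$$
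*Consequently, every test has risk at least $\frac12e^{-2CD(t)^2}$.*

*(b) There are times $t_1,\dots,t_k\in[0,1]$, with $k\le N$, such that the following holds with $w(t)=\prod_j|t-t_j|$. For every $t\in(0,1]$, Algorithm 1 has risk at most $C/(w(t)D(t))^2$, and*
$$H^2(t)\ge C^{-1}\min\{1,w(t)^2D(t)^2\}.$$

The times $t_j$ depend on the graphs and rates, but the bound on their number does not. Removing short intervals around them gives a two-sided statement.

**Corollary 1.** *For every $\epsilon>0$, there is a set of times of measure at most $\epsilon$ outside which*
$$H^2(t)\asymp\min\{1,D(t)^2\},$$
*with constants depending only on $L,q,\epsilon$. Along any sequence of problems observed at such times, the optimal risk tends to $0$ if and only if $D\to\infty$, and to $1$ if and only if $D\to0$. The number of independent outbreaks needed for risk $1/4$ has order $\max\{1,D^{-2}\}$.*

In many cases there are no exceptional times.

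**Proposition 1.** *There is $c=c(L)>0$ such that Theorem 1(b) holds with $w(t)$ replaced by $1$ whenever $t\le c$ or $\beta\chi t\le c$.*

**Remark 1.** Algorithm 1 needs only the first two moments of the snapshots, which can be simulated. Its guarantee is informative only when $wD\gtrsim1$. In that case $\lambda t\gtrsim1/n$, because $D^2\lesssim n\lambda t$, and the proof shows that $|\mathbb E_1T-\mathbb E_0T|\gtrsim1/n$. Estimating the moments to accuracy $n^{-10}$ therefore changes only the constants, for large $n$. By Hoeffding's inequality, polynomially many simulations achieve this except with probability $e^{-n}$.

## 4 Examples and risk bounds

### 4.1 Regular and nested graphs

**Corollary 2.** *(a) If both graphs are $d$-regular, then $D=D_e$.*

*(b) If $E_0\subset E_1$, then*
$$D(t)^2\asymp\lambda\beta^2t^2\Big(\frac{M}{\lambda+\beta}+t\sum_v(d_1(v)-d_0(v))^2\Big).$$

Suppose that $\lambda$, $\beta d$ and $t$ have constant order. By part (a), away from the exceptional times, two $d$-regular graphs can be distinguished exactly when they differ in many more than $d^2$ edges. The location of those edges does not matter. Part (b) covers the addition of edges to a known network. With $G_0$ empty, it covers contagion against random illness.

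### 4.2 The value of infection times

**Corollary 3.** *Suppose that both graphs are $d$-regular, or that $E_0\subset E_1$, or that $\lambda t\Delta\le L$. Then Theorem 1(a) remains true when all infection times in $[0,t]$ are observed.*

In these cases a snapshot at a typical time is as informative as the whole history, up to constants. This fails in general, so Theorem 1(a) cannot be proved by comparing the two histories.

**Proposition 2.** *For $\lambda=1$ and $\beta=1/n$, there are pairs of graphs for which every test based on the snapshot at time $1$ has risk bounded away from zero, while a test based on the infection times in $[0,1]$ has risk $O(1/n)$.*

## 5 Testing procedures for unknown rates

We now test for the edges in $F=E_1\setminus E_0$ without using $\lambda$, $\beta$ or $t$. To decide between two graphs, we may label them so that $|F|\ge M/2$.

### 5.1 A permutation test without symmetry

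Healthy vertices block transmission, so conditioning on them creates exchangeability even when the graph has no automorphisms. This separation property underlies exact moment closures for epidemics [13]. Conditioning on the surroundings of selected vertices goes back to Besag's coding method [4], and is also used to test network interference [2].

> **Algorithm 2 (Shielded permutation test).**
> *Input:* $G_0,G_1$, a level $\alpha$, and the snapshot.
> 1. Without using the data, greedily choose a maximal set of edges $u_jv_j\in F$ whose closed neighborhoods in $\bar G$ are disjoint. Keep those with the most frequent degree vector $(d_0(u_j),d_0(v_j),d_1(u_j),d_1(v_j))$.
> 2. Let $J$ be the set of $j$ such that $u_j,v_j$ are revealed and all their other neighbors in $\bar G$ are revealed to be healthy.
> 3. Compute $\sum_{j\in J}X_{u_j}X_{v_j}$. Reject $G_0$ if its upper-tail $p$-value under uniform permutations of $(X_{v_j})_{j\in J}$ is at most $\alpha$.

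The last step is Fisher's exact test, so no simulation is required.

**Theorem 2.** *For all graphs and all $\lambda,\beta,t>0$, whether or not (1) holds, Algorithm 2 has level $\alpha$. Under (1), for $t\le1$, its Type II error is at most*
$$\frac{C(L,q,\Delta)}{\alpha}\cdot\frac{\lambda+\beta}{|F|\lambda\beta^2t^2}.$$

For bounded degrees we have $D\asymp D_e$. Algorithm 2 is then consistent, as $\alpha\to0$ slowly, whenever any test that knows the rates is consistent. Together with Proposition 1, this removes the exceptional times for all graphs of bounded codegree.

**Corollary 4.** *Along any sequence of problems satisfying (1) with $\chi$ bounded, and at arbitrary times in $(0,1]$, the optimal risk tends to $0$ if and only if $D\to\infty$.*

### 5.2 Graphs of large degree

Here we take $q=1$ and absorb the unknown time into the rates, so that $t=1$. Let $\mathcal M$ be the set of mean vectors $\mathbb EX(1)$ on $G_0$ and $G_1$, as the rates range over a grid of mesh $n^{-3}$ in the region (1). Let $\hat\mu$ be the element of $\mathcal M$ closest to $X$, and define
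$$T_3=\sum_{uv\in F}(X_u-\hat\mu_u)(X_v-\hat\mu_v),\qquad \vartheta=\frac{\chi|F|}{\Delta^2}+\sqrt{\frac{|F|}{\alpha}}+\Delta\log\frac{2n}{\alpha}.$$

**Theorem 3.** *There are constants $C_1,C_2$, depending only on $L$, such that rejecting when $T_3>C_1\vartheta$ has level $\alpha$ for all null rates satisfying (1). The power is at least $1-\alpha$ for all alternative rates satisfying (1) and $\lambda\beta|F|\ge C_2\vartheta$.*

Suppose that $\lambda$ and $\beta\Delta$ have constant order and $\chi=o(\Delta)$. Then $|F|\gg\Delta^2\log n$ suffices. For regular graphs of equal degree, $|F|\gg\Delta^2$ is necessary even with known rates.

## 6 Discussion

Within the regime (1), the number of differing edges and the mean-field predictions determine how much a snapshot says about the network. Three questions remain.

First, we do not know whether the exceptional times can correspond to a real loss of information. By Proposition 1 and Corollary 4, this could happen only when codegrees are large. Second, Theorem 1 concerns known rates that agree under the two hypotheses. Section 5 removes this requirement only for bounded degrees or small codegrees. Third, our constants deteriorate quickly with $L$. The characterization does not cover long epidemics from a single source, as in [15], or hubs with $\beta\Delta t\to\infty$, as in the star example of [12].

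## References

[1] K. Amin, H. Heidari, and M. Kearns. Learning from contagion (without timestamps). *ICML*, 2014.

[2] S. Athey, D. Eckles, and G. W. Imbens. Exact $p$-values for network interference. *J. Amer. Statist. Assoc.*, 2018.

[3] D. Bakry and M. Émery. Diffusions hypercontractives. *Séminaire de Probabilités XIX*, 1985.

[4] J. Besag. Spatial interaction and the statistical analysis of lattice systems. *J. Roy. Statist. Soc. B*, 1974.

[5] P. Brémaud. *Point Processes and Queues*. Springer, 1981.

[6] G. Bresler and D. Nagaraj. Optimal single sample tests for structured versus unstructured network data. *COLT*, 2018.

[7] Y. Dagan, C. Daskalakis, N. Dikkala, and A. V. Kandiros. Learning Ising models from one or multiple samples. *STOC*, 2021.

[8] T. E. Harris. Additive set-valued Markov processes and graphical methods. *Ann. Probab.*, 1978.

[9] J. Hoffmann and C. Caramanis. Learning graphs from noisy epidemic cascades. arXiv:1903.02650.

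[10] I. Horváth and D. Keliger. Accuracy criterion for mean field approximations of Markov processes on hypergraphs. arXiv:2201.02041.

[11] D. Keliger and B. Ráth. Concentration and mean field approximation results for Markov processes on large networks. arXiv:2408.16908.

[12] J. Khim and P.-L. Loh. Permutation tests for infection graphs. arXiv:1705.07997.

[13] I. Z. Kiss, C. G. Morris, F. Sélley, P. L. Simon, and R. R. Wilkinson. Exact deterministic representation of Markovian SIR epidemics on networks with and without loops. *J. Math. Biol.*, 2015.

[14] E. A. Meirom et al. Localized epidemic detection in networks with overwhelming noise. arXiv:1402.1263.

[15] C. Milling, C. Caramanis, S. Mannor, and S. Shakkottai. Distinguishing infections on different graph topologies. *IEEE Trans. Inform. Theory*, 2015.

[16] P. Netrapalli and S. Sanghavi. Learning the graph of epidemic cascades. *SIGMETRICS*, 2012.

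[17] A. Sridhar and S. Kar. Mean-field approximations for stochastic population processes with heterogeneous interactions. arXiv:2101.09644.

[18] P. Van Mieghem, J. Omic, and R. Kooij. Virus spread in networks. *IEEE/ACM Trans. Netw.*, 2009.

## Appendix A. Organization and supporting lemmas

This appendix fixes conventions and states five lemmas. Appendix B proves the theorems, Appendix C the propositions and corollaries, and Appendix D the lemmas. Appendix E contains a standard fact from complex analysis.

The notation $\lesssim$ hides constants depending on $L$ and, in the analysis of tests, on $q$. Replacing $(\lambda,\beta,t)$ by $(\lambda t,\beta t,1)$ preserves the snapshot laws, $D$, and (1). We therefore take $t=1$ except when we vary $t$ explicitly.

We construct the processes from independent Poisson clocks, of rate $\lambda$ at each vertex and rate $\beta$ on each directed edge of $\bar G$. The process on $G_i$ uses only the edges of $G_i$. We drop the index $i$ in statements that hold for both graphs.

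Put $B^i=\beta A^i$ and $\bar B=\beta\bar A$. The letter $K$ denotes a matrix of the form $Ce^{C\bar B}$, where $C=C(L)$ may change from line to line. Such a matrix is symmetric and nonnegative, with row sums and operator norm $\lesssim1$. The products $KK$ and $\bar BK$ are entrywise bounded by another such matrix. Since $(\bar B^j)_{uv}\le\beta L^{j-1}$ for $j\ge1$, all entries of $\bar BK$ and all off-diagonal entries of $K$ are $\lesssim\beta$.

Finally, let $a_v=\lambda+(Bx)_v$, $\ \delta_v=\beta\sum_u|\sigma_{uv}|$, and $\Sigma_{uv}(s)=\mathrm{Cov}(X_u(s),X_v(s))$.

**Lemma 1.** *On $[0,1]$, we have $\mu_v,x_v,\mathbb Eh_v\lesssim\lambda$ and $a_v\asymp\lambda$. There is a vector $\varepsilon=K\delta$, with $\delta_v\le\varepsilon_v\lesssim1$ and $\sum_v\varepsilon_v\lesssim\beta M$, such that*
$$|\mu^1_v-\mu^0_v|+|x^1_v-x^0_v|+|a^1_v-a^0_v|\lesssim\lambda\varepsilon_v .$$

**Lemma 2.** *On $[0,1]$, we have $0\le\Sigma_{uv}\le\lambda K_{uv}$. At time $1$, $\Sigma_{uv}\asymp\lambda\beta$ if $u,v$ are adjacent in the graph carrying the epidemic, and $\Sigma_{uv}\lesssim\lambda\beta^2\chi$ if they are distinct and nonadjacent. Moreover, $\|\xi-(x^1-x^0)\|^2\lesssim\lambda D_e^2$.*

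**Lemma 3.** *Let $Z=\langle f,X(1)-\mu\rangle$, and let $f^2$ denote the entrywise square. Then*
$$\mathbb EZ^2\lesssim\lambda\|f\|^2,\qquad \mathbb E[X_y(1)Z^2]\lesssim\lambda^2\|f\|^2+\lambda(Kf^2)_y,\qquad \mathbb P(|Z|>r\|f\|)\le2e^{-cr^2}.$$

**Lemma 4.** *Let $\sigma'$ be a symmetric $\{0,\pm1\}$-matrix with zero diagonal and $M'$ nonzero entries above the diagonal. For any $b\in\mathbb R^V$,*
$$\mathrm{Var}\sum_{u<v}\sigma'_{uv}(X_u-b_u)(X_v-b_v)\lesssim M'\lambda(\lambda+\beta)+\lambda\|\sigma'(\mu-b)\|^2 .$$

**Lemma 5.** *There is $\varrho=\varrho(L)>0$ such that, for $u\ne v$, the entire function $\Sigma_{uv}$ satisfies $|\Sigma_{uv}(z)|\lesssim\lambda\beta$ on $\Omega=\{z\in\mathbb C:\mathrm{dist}(z,[0,1])<\varrho\}$. As $z\to0$, $\Sigma_{uv}(z)=\lambda\beta A_{uv}z^2+O(z^3)$.*

## Appendix B. Proofs of main theorems

### B.1 Proof of Theorem 1(a)

Censoring can only decrease $H^2$, so we take $q=1$.

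We use two standard formulas for point processes [5]. Suppose healthy vertices are infected with bounded predictable intensities $\kappa_v$. Let $\tau_v\in[0,1]\cup\{\infty\}$ be the infection times, where $\infty$ means healthy at time $1$. With respect to $(\mathrm{Lebesgue}+\delta_\infty)^{\otimes V}$, their density is
$$\prod_v\kappa_v(\tau_v)^{\mathbf 1\{\tau_v\le1\}}\exp\Big(-\int_0^{\tau_v\wedge1}\kappa_v(s)\,ds\Big). \tag{2}$$
The Kullback–Leibler divergence of this process from one with intensities $h_v$ is
$$\mathbb E\sum_v\int_0^{\tau_v\wedge1}\phi(\kappa_v,h_v)\,ds,\qquad \phi(\kappa,h)=\kappa\log\frac\kappa h-\kappa+h\le\frac{(\kappa-h)^2}{h}. \tag{3}$$
For any law $\nu$, Jensen's inequality gives
$$1-H^2\ge\exp\big(-\tfrac12\mathrm{KL}(\nu\|P_0)-\tfrac12\mathrm{KL}(\nu\|P_1)\big). \tag{4}$$
It suffices to find $\nu$ for which both divergences are $\lesssim D^2$. The risk bound then follows from $\sum\min(P_0,P_1)\ge\frac12(1-H^2)^2$.

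**Step 1: the case $\beta\ge\lambda$.** Let $\nu$ be the snapshot law on $G_0\cap G_1$. Its intensities satisfy $\kappa_v\le h^i_v$, so $\phi(\kappa_v,h_v^i)\le h^i_v-\kappa_v$. By (3), Lemma 1 and data processing, both divergences are $\lesssim\lambda\beta M\le2D_e^2$.

From now on, $\beta<\lambda$, so that $\beta^2M\le2D_e^2$.

**Step 2: a clock for each vertex.** Let $\Lambda^i_v(s)=\int_0^sa^i_v$, so that $x^i_v=1-e^{-\Lambda^i_v}$ and $\Lambda^i_v\le2L$. Set $\theta_v=\Lambda^1_v(1)/\Lambda^0_v(1)\asymp1$. Define an increasing $C^1$ bijection $\psi_v$ of $[0,1]$ by
$$\Lambda^1_v(\psi_v(s))=\theta_v\Lambda^0_v(s),\qquad\text{so that}\qquad \psi_v'(s)\,a^1_v(\psi_v(s))=\theta_va^0_v(s). \tag{5}$$
Since $a^i_v\asymp\lambda$ and $|\dot a^i_v|\lesssim\lambda$, Lemma 1 gives $\psi_v'\asymp1$ and
$$|\theta_v-1|\lesssim\frac{|x^1_v(1)-x^0_v(1)|}{\lambda}\lesssim\varepsilon_v,\qquad |\psi_v(s)-s|+|\psi'_v(s)-1|\lesssim\varepsilon_v. \tag{6}$$
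Put $\eta_{uv}(s)=\psi_u^{-1}(\psi_v(s))$ and $\gamma_{uv}(s)=\min\{s,\eta_{uv}(s)\}$. Both lie within $O(\varepsilon_u+\varepsilon_v)$ of $s$.

**Step 3: a process that is causal in both sets of clocks.** Write $Y_u=X_u-x^0_u$. Let $\mathbb Q$ be the process with intensities
$$\kappa_v(s)=a^0_v(s)+\sum_uB^0_{uv}Y_u(\gamma_{uv}(s)).$$
This is well defined because $\gamma_{uv}(s)\le s$. Since $x^0$ is increasing, $\kappa_v\ge\lambda$. Also $\kappa_v(s)\le C\lambda+(B^0X(s))_v$, so Gronwall's inequality gives $\mathbb E\kappa_v\lesssim\lambda$.

Let $\tilde{\mathbb Q}$ be the law of the times $\tilde\tau_v=\psi_v(\tau_v)$, with $\psi_v(\infty)=\infty$. Changing variables in (2) gives a density of the same form, with intensities
$$\tilde\kappa_v(\psi_v(s))=\kappa_v(s)/\psi_v'(s).$$
This quantity depends on $\tilde\tau_u$ only through whether $\tilde\tau_u\le\psi_u(\gamma_{uv}(s))$. Because $\psi_u(\gamma_{uv}(s))\le\psi_v(s)$, it depends only on the past in the new clocks. Thus $\tilde{\mathbb Q}$ is the process with intensities $\tilde\kappa_v$, and (3) applies to it.

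The two processes have the same infected set at time $1$. Let $\nu$ be its law. We compare $\mathbb Q$ with the epidemic on $G_0$, and $\tilde{\mathbb Q}$ with the epidemic on $G_1$. All expectations below are under $\mathbb Q$.

**Step 4: fluctuations.** The processes $m_u=X_u-\int(1-X_u)\kappa_u$ are orthogonal martingales. With
$$d\Xi_u=dm_u+(1-X_u)(\kappa_u-a^0_u)\,dr,$$
we have $dY_u=d\Xi_u-a^0_uY_u\,dr$. Therefore
$$Y_u(s)=\int_0^1\omega_u(s,r)\,d\Xi_u(r),\qquad \omega_u(s,r)=\mathbf 1\{r\le s\}\,e^{\Lambda^0_u(r)-\Lambda^0_u(s)}.$$
Note that $0\le\omega_u\le1$ and $\int_0^1|\omega_u(s,r)-\omega_u(s',r)|\,dr\lesssim|s-s'|$.

Consider deterministic functions $f_u$ with $|f_u|\lesssim\beta$, and put $|f|_1=\sum_u\int_0^1|f_u|$. Orthogonality and Minkowski's inequality give
$$\Big\|\sum_u\int f_u\,d\Xi_u\Big\|_{L^2}\lesssim\sqrt{\lambda\beta|f|_1}+\sum_u\int|f_u(r)|\,\|\kappa_u(r)-a^0_u(r)\|_{L^2}\,dr .$$
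Apply this to $\kappa_v(s)-a^0_v(s)$. The corresponding functions $f_u=B^0_{uv}\omega_u(\gamma_{uv}(s),\cdot)$ vanish after time $s$ and have sum at most $L$. Gronwall's inequality yields $\max_v\|\kappa_v(s)-a^0_v(s)\|_{L^2}\lesssim\sqrt{\lambda\beta}$. Substituting this bound, we obtain
$$\mathbb E\Big(\sum_u\int f_u\,d\Xi_u\Big)^2\lesssim\lambda\beta|f|_1\qquad\text{whenever }|f|_1\lesssim1. \tag{7}$$

**Step 5: the two divergences.** Let $\varepsilon'=\varepsilon+\bar B\varepsilon$, so that $\varepsilon_v'\lesssim1$ and $\sum_v\varepsilon'_v\lesssim\beta M$. We abbreviate $\gamma=\gamma_{uv}(s)$ and $\eta=\eta_{uv}(s)$. First,
$$\kappa_v(s)-h^0_v(s)=\sum_uB^0_{uv}\,[Y_u(\gamma)-Y_u(s)].$$
This has the form in (7), with $|f|_1\lesssim\varepsilon'_v$. Since $h^0_v\ge\lambda$, formula (3) gives
$$\mathrm{KL}(\nu\|P_0)\lesssim\lambda^{-1}\sum_v\lambda\beta\varepsilon_v'\lesssim\beta^2M .$$

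For $\tilde{\mathbb Q}$, substitute the time $\psi_v(s)$ in (3). Since $\phi$ is homogeneous of degree one, the integrand becomes $\phi(\kappa_v(s),\tilde h_v(s))$, where
$$\tilde h_v(s)=\psi_v'(s)\Big(\lambda+\sum_uB^1_{uv}X_u(\eta)\Big)\gtrsim\lambda .$$
By (5),
$$x^1_u(\psi_v(s))=1-e^{-\theta_u\Lambda^0_u(\eta)}=x^0_u(\eta)+O(\lambda|\theta_u-1|).$$
Using (5) once more,
$$\begin{aligned}\kappa_v-\tilde h_v={}&\sum_uB^0_{uv}[Y_u(\gamma)-Y_u(\eta)]+\sum_u(B^0_{uv}-\psi_v'B^1_{uv})Y_u(\eta)\\&+(1-\theta_v)a^0_v+O\Big(\lambda\sum_uB^1_{uv}|\theta_u-1|\Big).\end{aligned}$$
By (6), the first line has the form in (7), with $|f|_1\lesssim\varepsilon'_v$. The second line is deterministic, and its squares sum to $O(\lambda^2\sum_v(\theta_v-1)^2)$. Hence
$$\mathrm{KL}(\nu\|P_1)\lesssim\beta^2M+\lambda\sum_v(\theta_v-1)^2\lesssim D_e^2+D_m^2 .$$
Inequality (4) completes the proof. ∎

### B.2 Proof of Theorem 1(b)

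With the original rates, define
$$g(z)=\frac1{M\lambda\beta z^2}\sum_{u<v}\sigma_{uv}\big(\Sigma^1_{uv}(z)-\Sigma^0_{uv}(z)\big).$$
By Lemma 5, $g$ is analytic and $g(0)=1$. The same lemma and the maximum principle give $|g|\lesssim1$ on $\Omega$. Lemma 6 in Appendix E then provides times $t_1,\dots,t_k$, with $k\le N(L)$, such that $|g(t)|\gtrsim w(t)$ on $[0,1]$.

Now fix $t$, write $w=w(t)\le1$, and rescale to time $1$. In the rescaled rates,
$$\Big|\sum_{u<v}\sigma_{uv}(\Sigma^1_{uv}-\Sigma^0_{uv})\Big|\gtrsim wM\lambda\beta. \tag{8}$$
By Lemma 2, $D^2\lesssim D_e^2+\|\xi\|^2/\lambda$. Let $\mathsf d=|\mathbb E_1T-\mathbb E_0T|$ and $\mathsf v=\mathrm{Var}_0T+\mathrm{Var}_1T$. We claim that $\mathsf d^2/\mathsf v\gtrsim w^2D^2$.

**Case 1: $\|\xi\|^2>\lambda D_e^2$.** Here $T=T_1$ and $\mathsf d=q\|\xi\|^2$. Given the censoring pattern $O$, the variance is $\lesssim\lambda\|\xi\|^2$ by Lemma 3. The variance of the conditional mean is at most $\sum_v\xi_v^4\lesssim\lambda\|\xi\|^2$. Thus $\mathsf d^2/\mathsf v\gtrsim\|\xi\|^2/\lambda\gtrsim D^2$.

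**Case 2: $\|\xi\|^2\le\lambda D_e^2$.** Here $T=T_2$. Since $D_e^2\le M\beta^2$, we have
$$\Delta^2\|\xi\|^2\lesssim\lambda M. \tag{9}$$
Because we center at the midpoint,
$$\mathbb E_i[T_2\mid O]=\sum_{u<v}\sigma_{uv}O_uO_v\big(\Sigma^i_{uv}+\tfrac14\xi_u\xi_v\big).$$
The terms $\xi_u\xi_v$ are the same under both hypotheses, so (8) gives $\mathsf d\gtrsim wM\lambda\beta$.

Apply Lemma 4 with $\sigma'_{uv}=\sigma_{uv}O_uO_v$, a matrix of operator norm at most $\Delta$. By (9), the conditional variance is $\lesssim M\lambda(\lambda+\beta)$.

Changing $O_u$ changes the conditional mean by $O(\lambda\delta_u+\lambda\sum_v|\sigma_{uv}\xi_v|)$. By the Efron–Stein inequality and (9), its variance is
$$\lesssim\lambda^2\|\delta\|^2+\lambda^2\Delta^2\|\xi\|^2\lesssim\lambda^2M .$$
Hence $\mathsf d^2/\mathsf v\gtrsim w^2M\lambda\beta^2/(\lambda+\beta)=w^2D_e^2\gtrsim w^2D^2$. This proves the claim.

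By Chebyshev's inequality, the risk is at most $4\mathsf v/\mathsf d^2$. For the Hellinger bound, center $T$ at the midpoint of its two means and write $P_1-P_0=(\sqrt{P_1}-\sqrt{P_0})(\sqrt{P_1}+\sqrt{P_0})$. Cauchy–Schwarz gives $\mathsf d^2\le4H^2(\mathsf v+\mathsf d^2/2)$, so $H^2\gtrsim\min\{1,\mathsf d^2/\mathsf v\}$. ∎

### B.3 Proof of Theorem 2

Rescale to $t=1$. Condition on the censoring and on the statuses of all vertices outside the selected pairs. This determines $J$.

For $j\in J$, all other neighbors of $u_j$ and $v_j$ are healthy. If one of these two vertices is infected at time $1-r$, each healthy neighbor contributes a factor $e^{-\beta r}$ to the density (2). The density therefore factors into one term for each $j\in J$ and a term for the remaining vertices. The pairs have the same degrees, so the vectors $(U_j,V_j)=(X_{u_j},X_{v_j})$, $j\in J$, are conditionally i.i.d.

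On $G_0$, the vertices $u_j,v_j$ are nonadjacent, so their statuses are also independent. A vertex of degree $d$ has infection odds
$$o(d)=\lambda\int_0^1e^{(\lambda-\beta d)r}\,dr .$$
Thus $(V_j)_{j\in J}$ is exchangeable given $(U_j)_{j\in J}$, and the test has level $\alpha$. This argument did not use (1).

On $G_1$, let the two degrees be $d,d'$, and let $p_{ab}$ be the law of $(U_j,V_j)$. Then $p_{10}/p_{00}=o(d)$, $p_{01}/p_{00}=o(d')$, and
$$\frac{p_{11}}{p_{00}}=\lambda(\lambda+\beta)\int_0^1\!\!\int_0^1e^{(\lambda-\beta d)r+(\lambda-\beta d')r'+2\beta\min(r,r')}\,dr\,dr'\ge\Big(1+\frac\beta\lambda\Big)o(d)o(d').$$
Under (1), it follows that $p_{10},p_{01}\asymp\lambda$, that $p_{11}\lesssim\lambda(\lambda+\beta)$, and that $p_{11}p_{00}-p_{10}p_{01}\gtrsim\lambda\beta$.

Suppose $|J|\ge2$. Let $n_U=\sum_jU_j$, $n_V=\sum_jV_j$, and
$$S=\sum_jU_jV_j-\frac{n_Un_V}{|J|}=\frac1{|J|}\sum_{j<j'}(U_j-U_{j'})(V_j-V_{j'}).$$
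Under permutations, $S$ has mean zero and variance at most $n_Un_V/|J|$. By Chebyshev's inequality, the test rejects if $S>0$ and $S^2\ge n_Un_V/(\alpha|J|)$. On $G_1$, we have $\mathbb ES\gtrsim|J|\lambda\beta$, while $\mathrm{Var}\,S$ and $\mathbb E[n_Un_V/|J|]$ are both $\lesssim|J|\lambda(\lambda+\beta)$. The inequalities of Chebyshev and Markov bound the conditional Type II error by $C(\lambda+\beta)/(\alpha|J|\lambda\beta^2)$.

It remains to bound $|J|$. Each greedy choice excludes at most $6\Delta^3$ edges, and there are at most $\Delta^4$ degree vectors. So at least $|F|/(6\Delta^7)$ pairs are kept. A pair belongs to $J$ if its closed neighborhood is revealed and no clock at, or directed into, its other neighbors rings. These events are independent, and each has probability at least $c(L,q,\Delta)$. Thus $|J|\ge c'|F|$ except with probability $C'/|F|$, where $c',C'$ depend only on $L,q,\Delta$. Since $\lambda\beta^2/(\lambda+\beta)\lesssim1$, the stated bound follows; it is trivial if $c'|F|<2$. ∎

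### B.4 Proof of Theorem 3

Let $\mu$ be the true mean, under either hypothesis. Coupling the clocks shows that some $b^*\in\mathcal M$ satisfies $\|b^*-\mu\|\lesssim1$. Let $A_F$ be the adjacency matrix of $F$, and let $\ell=\log(2n/\alpha)$.

Since $|\mathcal M|\lesssim n^6$, Lemma 3 and a union bound show that, with probability at least $1-\alpha/2$, every $b\in\mathcal M$ satisfies
$$|\langle X-\mu,b-\mu\rangle|\lesssim\sqrt\ell\,\|b-\mu\|,\qquad |\langle X-\mu,A_F(b-\mu)\rangle|\lesssim\Delta\sqrt\ell\,\|b-\mu\| .$$
On this event, $\|X-\hat\mu\|\le\|X-b^*\|$ implies $\|\hat\mu-\mu\|^2\lesssim\ell$. Hence $T_3$ is within $O(\Delta\ell)$ of $\sum_{uv\in F}(X_u-\mu_u)(X_v-\mu_v)$.

By Lemma 4, the latter sum is within $O(\sqrt{|F|/\alpha})$ of $\sum_{uv\in F}\Sigma_{uv}$ with probability at least $1-\alpha/2$. By Lemma 2, this mean is $\lesssim\chi|F|/\Delta^2$ on $G_0$ and $\gtrsim\lambda\beta|F|$ on $G_1$. Both claims follow. ∎

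## Appendix C. Proofs of propositions and corollaries

**Proof of Corollary 1.** Remove an interval of length $\epsilon/N$ centered at each $t_j$. On the remaining times, $w\ge(\epsilon/2N)^N$, assuming $\epsilon\le1$ and $N\ge1$. Now apply Theorem 1, the inequalities $H^2\le\mathrm{TV}\le\sqrt2H$, and the multiplicativity of $1-H^2$ over independent outbreaks. ∎

**Proof of Proposition 1.** It suffices to show that $g(t)\gtrsim1$. For small $t$, this follows from $g(0)=1$ and Cauchy's estimate. Also, each differing pair is adjacent in exactly one graph. Lemma 2, applied with the rescaled rates, therefore gives $g(t)\ge c'-C\beta\chi t$. ∎

**Proof of Corollary 2.** In (a), both mean-field solutions are constant across vertices and solve the same scalar equation.

In (b), Lemma 1 gives $D_m^2\lesssim\lambda\|\delta\|^2$. For the reverse bound, $x^1\ge x^0$ by comparison, and $x^0_u(s)\gtrsim\lambda s$. Hence
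$$\tfrac{d}{ds}(x^1_v-x^0_v)\ge c\lambda s\,\delta_v-C(x^1_v-x^0_v),$$
so $x^1_v(1)-x^0_v(1)\gtrsim\lambda\delta_v$. Undoing the rescaling gives the formula. ∎

**Proof of Corollary 3.** For $\beta\ge\lambda$, Step 1 of Appendix B.1 already compares full histories. For $\beta<\lambda$, note that Step 4 also applies with $\gamma_{uv}(s)=s$, in which case $\mathbb Q$ is the epidemic on $G_0$. Write
$$h^1-h^0=\beta\sigma x^0+\beta\sigma Y .$$
By (3) and (7), the divergence between the histories is
$$\lesssim\beta^2M+\lambda^{-1}\int_0^1\|\beta\sigma x^0(s)\|^2\,ds .$$
The last term vanishes for regular graphs of equal degree. In general it is $\lesssim\lambda\|\delta\|^2$. This is $\lesssim D_m^2$ for nested graphs, and at most $2\lambda\beta^2\Delta M\lesssim\beta^2M$ if $\lambda\Delta\le L$. Apply (4) to the histories, with $\nu$ the law on $G_0$. ∎

**Proof of Proposition 2.** Take disjoint sets $U_1,U_2,W_1$ of size $\lfloor n/4\rfloor$ and $W_2$ of size $\lfloor\theta n\rfloor$, where $0\le\theta\le1/4$. In $G_0$, join $U_1$ completely to $W_1$, join $U_2$ completely to $W_2$, and make $W_2$ a clique. Obtain $G_1$ by exchanging $U_1$ and $U_2$.

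Up to $O(1/n)$, the mean-field curves on $U_1$ and $U_2$ in $G_0$ are $u_1$ and $u_2$, where
$$\dot u_1=(1-u_1)(1+u_1/4),\qquad \dot u_2=(1-u_2)(1+\theta y),\qquad \dot y=(1-y)(1+u_2/4+\theta y),$$
and all three start at zero. By comparison, $u_2(1)<u_1(1)$ for $\theta=0$, and $u_2(1)>u_1(1)$ for $\theta=1/4$. Choose $\theta\in(0,1/4)$ with $u_2(1)=u_1(1)$. Then $D_m(1)^2=O(1/n)$ and $D_e(1)^2\le1$, so Theorem 1(a) bounds the risk from below.

On the other hand, $\ddot u_1(0)-\ddot u_2(0)=1/4-\theta>0$. So $D(s)^2\asymp n$ on a fixed interval of small times. At one of these times, Corollary 1 and Theorem 1(b) give risk $O(1/n)$. The history determines that snapshot. ∎

**Proof of Corollary 4.** Necessity is Theorem 1(a). For sufficiency, use Proposition 1 if $\beta\chi t\le c$. Otherwise $\Delta\le L\chi/c$ is bounded, and Lemma 1 gives, after rescaling,
$$D_m^2\lesssim\lambda\beta^2\Delta M\lesssim\Delta D_e^2 .$$
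Label the graphs so that $|F|\ge M/2$, and apply Theorem 2 with $\alpha=1/D$. ∎

## Appendix D. Proofs of supporting lemmas

Let $\mathcal L$ be the generator of the epidemic. Let $\nabla_vF$ be the change in a function $F$ when coordinate $v$ is switched from $0$ to $1$. Define
$$\Gamma(F,F')=\sum_v(1-X_v)h_v\,\nabla_vF\,\nabla_vF',\qquad \Gamma(F)=\Gamma(F,F).$$
With $F_s=e^{(1-s)\mathcal L}F$, the process $F_s(X(s))$ is a martingale that jumps by $\nabla_vF_s$ when $v$ is infected. Hence, at time $1$,
$$\mathrm{Cov}(F,F')=\int_0^1\mathbb E\,\Gamma(F_s,F_s')(X(s))\,ds. \tag{10}$$
Now run two copies with the same clocks, from states that differ only at $v$. The copies stay ordered, and the vector $p$ of disagreement probabilities satisfies $\dot p\le Bp$. Therefore
$$0\le\nabla_ve^{r\mathcal L}X_u\le(e^{rB})_{uv}. \tag{11}$$

### D.1 Proof of Lemma 1

We have $\dot\mu\le\lambda\mathbf 1+B\mu$, and the same inequality holds for $x$. This gives the first claims.

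Run the epidemics on $G_0$ and $G_1$ with the same clocks, and let $p_v=\mathbb P(X^0_v\ne X^1_v)$. A disagreement at $v$ is created either from a disagreeing neighbor or from an infected neighbor across a differing edge. Thus $\dot p\le\bar Bp+C\lambda\delta$.

The vector $p=|x^1-x^0|$ satisfies the same inequality, because
$$\dot x^1_v-\dot x^0_v=(1-x^1_v)(a^1_v-a^0_v)-a^0_v(x^1_v-x^0_v),\qquad |a^1-a^0|\le\bar B|x^1-x^0|+C\lambda\delta .$$
Gronwall's inequality bounds all three differences by $\lambda K\delta$. Finally, $\delta_v\le L$ and $\sum_v\delta_v=2\beta M$. ∎

### D.2 Proof of Lemma 2

Related bounds on the accuracy of the mean-field equations appear in [10, 11, 17].

By (10), (11) and Lemma 1, $0\le\Sigma_{uv}\lesssim\lambda(e^{2B})_{uv}$. The same proof applies at earlier times.

Let $u\ne v$ be nonadjacent, so that $(B^0)_{uv}$ and $(B^1)_{uv}$, here denoting the zeroth and first powers of $B$, vanish. The matrix $B^2$ has off-diagonal entries at most $\beta^2\chi$ and diagonal entries at most $\beta L$. For $j\ge2$,
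$$(B^j)_{uv}\le\beta^2\chi L^{j-2}+\beta L\,(B^{j-2})_{uv}.$$
Induction gives $(B^j)_{uv}\le\beta^2\chi(2L)^{j-2}$, so $\Sigma_{uv}\lesssim\lambda\beta^2\chi$.

Let $u,v$ be adjacent. In (10), keep only the term for vertex $u$, on the event that $u$ and $v$ are healthy at time $s$. This event has probability at least $e^{-4L}$. Suppose that during $[s,1]$ the clock from $u$ to $v$ rings, and no other clock at or into $u$ or $v$ rings. This has probability $\gtrsim\beta(1-s)$, and the two copies in (11) then differ at $v$. They differ at $u$ with probability at least $e^{-2L}$. Since $h_u\ge\lambda$, we obtain $\Sigma_{uv}\gtrsim\lambda\beta$.

Finally,
$$\dot\mu_v=(1-\mu_v)(\lambda+(B\mu)_v)-\sum_uB_{uv}\Sigma_{uv}.$$
The last term is $O(\lambda\beta)$, so Gronwall's inequality gives $|\mu_v-x_v|\lesssim\lambda\beta$. The vector $\xi-(x^1-x^0)$ thus has $\ell^\infty$ norm $\lesssim\lambda\beta$. By Lemma 1, its $\ell^1$ norm is $\lesssim\lambda\beta M$. Its squared Euclidean norm is therefore $\lesssim\lambda^2\beta^2M\lesssim\lambda D_e^2$. ∎

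### D.3 Proof of Lemma 3

Let $Z_s$ be the conditional expectation of $Z$ given the history up to time $s$. By (11), its jump when $u$ is infected has size at most $\tilde f_u=(e^{\bar B}|f|)_u$. We have $\|\tilde f\|\lesssim\|f\|$, and $\tilde f^2\le Kf^2$ by Cauchy–Schwarz. Formula (10) gives $\mathbb EZ_s^2\lesssim\lambda\|f\|^2$.

Let $\varphi_y(s)=\mathbb E[X_y(s)Z_s^2]$. Since $Z_s$ is a martingale and infection is permanent,
$$\dot\varphi_y\le\sum_u\tilde f_u^2\,\mathbb E[X_yh_u]+2\,\mathbb E[h_yZ_s^2]+2\tilde f_y^2\,\mathbb Eh_y .$$
By Lemma 2, $\mathbb E[X_yh_u]\lesssim\lambda^2+\lambda K_{uy}$. Also, $\mathbb E[h_yZ_s^2]=\lambda\mathbb EZ_s^2+(B\varphi)_y$. Hence
$$\dot\varphi\le2B\varphi+C\lambda^2\|f\|^2\mathbf 1+\lambda Kf^2,$$
and Gronwall's inequality proves the second bound.

For the tail bound, fix $\theta\in\mathbb R$ and split the martingale according to the vertex that jumps. Each vertex jumps at most once, at rate at most $2L$. The vertices with $|\theta|\tilde f_u>1$ thus contribute at most $(1+2L)\theta^2\|\tilde f\|^2$ to $\theta Z$. For the other vertices, the exponential martingale and the inequality $e^y-1-y\le y^2$ for $|y|\le1$ bound the moment generating function by $e^{2L\theta^2\|\tilde f\|^2}$. So $\mathbb Ee^{\theta Z}\le e^{C\theta^2\|f\|^2}$. ∎

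### D.4 Proof of Lemma 4

We first prove a Poincaré inequality by the Bakry–Émery method [3]. Fix a state, and let $u\ne v$ range over its healthy vertices. Write $g_v=\nabla_vF$ and $g_{uv}=\nabla_u\nabla_vF$. Infecting $u$ changes $h_v$ to $h_v+B_{uv}$ and $g_v$ to $g_v+g_{uv}$. Therefore
$$\nabla_v\mathcal LF=\sum_u\big[h_ug_{uv}+B_{uv}(g_u+g_{uv})\big]-h_vg_v,$$
$$\mathcal L\Gamma(F)=-\sum_vh_v^2g_v^2+\sum_{u,v}h_u\big[(h_v+B_{uv})(g_v+g_{uv})^2-h_vg_v^2\big].$$
Subtract, and exchange $u$ and $v$ in the term $h_uB_{uv}(g_v+g_{uv})^2$. This gives
$$\mathcal L\Gamma(F)-2\Gamma(F,\mathcal LF)=\sum_vh_v^2g_v^2+\sum_{u,v}h_uh_vg_{uv}^2+\sum_{u,v}h_vB_{uv}\big[(g_u+g_{uv}-g_v)^2-g_v^2\big].$$
The right side is at least $-L\,\Gamma(F)$. Hence $e^{Ls}\,\mathbb E\Gamma(F_s)(X(s))$ is nondecreasing, and (10) yields
$$\mathrm{Var}\,F(X(1))\le e^L\sum_v\mathbb E\big[h_v(\nabla_vF)^2\big].$$

For the quadratic form in the lemma, $\nabla_vF=Z_v+(\sigma'(\mu-b))_v$, where $Z_v=(\sigma'(X-\mu))_v$. The deterministic part contributes $\lesssim\lambda\|\sigma'(\mu-b)\|^2$. By Lemma 3,
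$$\sum_v\mathbb E[h_vZ_v^2]=\lambda\sum_v\mathbb EZ_v^2+\sum_{v,y}B_{vy}\mathbb E[X_yZ_v^2]\lesssim\lambda^2M'+\lambda\sum_{u,v}(BK)_{vu}(\sigma'_{uv})^2 .$$
The entries of $BK$ are $\lesssim\beta$, which completes the proof. ∎

### D.5 Proof of Lemma 5

At time zero, $\mathbb E[X_uX_v]$ and $\mu_u\mu_v$ vanish to first order. Their second derivatives are $2\lambda(\lambda+\beta A_{uv})$ and $2\lambda^2$. This gives the expansion.

For the bound, we use duality [8]. Let $U_t(S)$ be the probability that all vertices of $S$ are healthy at time $t$. Put $b(S,y)=\sum_{v\in S}B_{vy}$ and $b(S)=\sum_{y\notin S}b(S,y)\le L|S|$. Differentiating in $t$ shows that $U_t=e^{t\mathcal G}\mathbf 1$, where
$$\mathcal Gf(S)=\sum_{y\notin S}b(S,y)\,[f(S\cup\{y\})-f(S)]-\lambda|S|f(S).$$
This formula defines $U_z$ for complex $z$.

Let $S_s$ be the Markov chain that adds $y$ to $S$ at rate $b(S,y)$. Its size is dominated by a Yule process of rate $L$. So for all sufficiently small $a>0$, depending only on $L$,
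$$\mathbb Ee^{a|S_2|}\le e^{Ca|S_0|}. \tag{12}$$
Below, $C$ does not depend on $\varrho$.

Write $z=\zeta r\in\Omega$ with $|\zeta|=1$. For $\varrho\le1$, we have $r\le2$ and $(1-\mathrm{Re}\,\zeta)r\le2\varrho$. The segment from $0$ to $z$ lies in $\Omega$. The Feynman–Kac formula gives
$$e^{z\mathcal G}f(S)=\mathbb E_S\Big[\zeta^{|S_r|-|S|}\exp\Big(\int_0^r\big\{(1-\zeta)b(S_s)-\zeta\lambda|S_s|\big\}\,ds\Big)f(S_r)\Big].$$
The weight multiplying $f$ has modulus at most $e^{4L\varrho|S_r|}$. By (12), $|U_z(S)|\le e^{C\varrho|S|}$. Since $U_z-1=\zeta\int_0^re^{\zeta s\mathcal G}\mathcal G\mathbf 1\,ds$ and $\mathcal G\mathbf 1(S)=-\lambda|S|$, we also have
$$|U_z(S)-1|\le(2\lambda/\varrho)\,e^{C\varrho|S|}.$$
Thus $\Psi_z(S,S')=U_z(S\cup S')-U_z(S)U_z(S')$ satisfies, for all sets $S,S'$,
$$|\Psi_z(S,S')|\le(6\lambda/\varrho)\,e^{C\varrho(|S|+|S'|)}. \tag{13}$$

For disjoint $S,S'$, direct substitution shows that
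$$\partial_z\Psi_z=(\mathcal G\otimes I+I\otimes\mathcal G)\Psi_z .$$
Here a jump of one set into the other contributes zero to $U_z(S\cup S')$, because it leaves the union unchanged. Also $\Psi_0=0$ and $\Sigma_{uv}(z)=\Psi_z(\{u\},\{v\})$.

Run independent chains $S,S'$ from $\{u\}$ and $\{v\}$, and let $\tau$ be the first time they intersect. The Feynman–Kac formula stopped at $\tau$, together with (13), gives
$$|\Sigma_{uv}(z)|\le\frac{6\lambda}{\varrho}\,\mathbb E\big[e^{C\varrho(|S_\tau|+|S'_\tau|)};\ \tau\le2\big].$$
Before $\tau$, an intersection occurs at rate at most $2\beta|S_s||S'_s|$. The expectation is therefore at most
$$2\beta\int_0^2\mathbb E\big[|S_s||S_s'|\,e^{C\varrho(|S_s|+|S_s'|+1)}\big]\,ds .$$
By (12), this is $\lesssim\beta$ once $\varrho=\varrho(L)$ is small enough. ∎

## Appendix E. Auxiliary lemma

The following is a standard consequence of Blaschke factorization and Harnack's inequality.

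**Lemma 6.** *Let $g$ be analytic on $\Omega$, with $g(0)=1$ and $|g|\le C_0$. There are $t_1,\dots,t_k\in[0,1]$ such that $k\le N$ and $|g(t)|\ge c\prod_j|t-t_j|$ on $[0,1]$. The constants $N$ and $c>0$ depend only on $\varrho$ and $C_0$.*

**Proof.** Let $\Phi$ map $\Omega$ conformally onto the unit disc, with $\Phi(0)=0$. Choose $r_1<r_2<1$ such that $|\Phi|\le r_1$ on $[0,1]$. Let $\zeta_1,\dots,\zeta_k$ be the zeros of $g\circ\Phi^{-1}$ in $\{|\zeta|\le r_2\}$, with multiplicity.

Divide $g\circ\Phi^{-1}$ by the corresponding Blaschke product to obtain $\tilde g$. Then $|\tilde g|\le C_0$ and $|\tilde g(0)|\ge r_2^{-k}$, which bounds $k$. The function $\log(C_0/|\tilde g|)$ is nonnegative and harmonic on $\{|\zeta|<r_2\}$, and is at most $\log C_0$ at the origin. By Harnack's inequality, $|\tilde g|\ge c$ on $\{|\zeta|\le r_1\}$.

Since $\Phi^{-1}$ is Lipschitz on $\{|\zeta|\le r_2\}$, we obtain $|g(t)|\ge c'\prod_j|t-\Phi^{-1}(\zeta_j)|$ for $t\in[0,1]$. Let $t_j$ be the point of $[0,1]$ nearest to $\Phi^{-1}(\zeta_j)$. Then $|t-\Phi^{-1}(\zeta_j)|\ge|t-t_j|$, which proves the lemma. ∎
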